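\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cf}{\mathord{\mathrm{cf}}}
\newcommand{\pp}{\mathord{\mathrm{pp}}}
\newcommand{\Sk}{\mathord{\mathrm{Sk}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}

\title[Normal linearly Lindel\"of spaces]{Normal linearly Lindel\"of spaces and strong limit cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

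\begin{abstract}
We prove that if $\nu^{+\om}$ is a strong limit cardinal for at least one infinite cardinal $\nu$, then there is a normal linearly Lindel\"of space which is not Lindel\"of. No good scale is assumed. In particular, such a space exists if $\aleph_\om$ is a strong limit, and in every set-generic extension of a model of GCH.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{linearly Lindel\"of} if every open cover which is a chain under inclusion has a countable subcover. Equivalently, every subset of regular uncountable cardinality has a complete accumulation point. Mi\v{s}\v{c}enko \cite{Mis} showed that such a space may fail to be Lindel\"of, and Kunen \cite{Kunen} found a locally compact Hausdorff example. The following question is an old one (see Rudin \cite{Rudin2}).

\begin{question}\label{q}
Is there a normal linearly Lindel\"of space which is not Lindel\"of?
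\end{question}

Any example must be a Dowker space. Eisworth and Kojman \cite{EK} recently obtained one from a good scale at $\aleph_\om$, building on Kojman--Shelah \cite{KS} and Kojman--Lubitch \cite{KL}. Good scales at $\aleph_\om$ need not exist, even under GCH. Indeed, relative to large cardinals, GCH is consistent with $(\aleph_{\om+1},\aleph_\om)\twoheadrightarrow(\aleph_1,\aleph_0)$ \cite{LMS}, and this relation rules them out (see \cite{FM}).

We obtain an example from a weak assumption on cardinal arithmetic alone. Here $\nu^{+\om}$ is the least limit cardinal above $\nu$.

\begin{thm}\label{main}
Suppose that $\nu^{+\om}$ is a strong limit cardinal for some infinite cardinal $\nu$. Then there is a zero-dimensional Hausdorff space which is normal and linearly Lindel\"of, but not Lindel\"of.
\end{thm}

The case $\nu=\om$ applies to the model of \cite{LMS}.

\begin{cor}
If $\aleph_\om$ is a strong limit, then there is a normal linearly Lindel\"of space which is not Lindel\"of.
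\end{cor}

The cardinal $\nu$ may also be as large as we like. A set forcing preserves GCH above its own size, so it cannot produce a negative answer to Question \ref{q} from a model of GCH, whatever large cardinals that model has.

\begin{cor}
If GCH holds above some cardinal, then every set-generic extension contains a normal linearly Lindel\"of space which is not Lindel\"of.
\end{cor}

We do not settle Question \ref{q} in ZFC. By the theorem, a negative answer requires that for \emph{every} infinite $\nu$ there is $n<\om$ with $2^{\nu^{+n}}>\nu^{+\om}$.

Here is an outline of the proof. Let $\mu=\nu^{+\om}$. The main case is $\mu^\om=\mu^+$. Our points are the subalgebras of $\mu$ which are closed under bounded countable suprema. For a cofinal family of countable sets $a\subseteq\mu$, we make the set of points containing $a$ clopen. We choose the family so that the space is Lindel\"of, and then we remove the point $\mu$. If $\mu^\om>\mu^+$, then pcf theory supplies a good scale at $\mu$, and we follow \cite{EK}.

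Several ideas come from earlier work. Kunen \cite{Kunen} also removes a point to which no sequence of regular uncountable length converges. Adding only the ``upward'' $G_\delta$ sets to a product topology is due to Eisworth and Kojman \cite{EK}, and our proofs of normality descend from Rudin \cite{Rudin1}. The generic choice of a limit point in Claim \ref{generic} is related to Lemma 3.1 of Fernandes, Mezabarba and Rodrigues \cite{FMR}, who constructed a discretely Lindel\"of non-Lindel\"of space in ZFC.

\section{Removing a point from a space of subalgebras}\label{s2}

From now on $\nu$ is an infinite cardinal with $\nu^\om=\nu$. Let $\ka_n=\nu^{+n}$, $\mu=\nu^{+\om}$ and $\la=\mu^+$. Then $\ka_n^\om=\ka_n$ for every $n<\om$. Fix a large regular $\Theta$ and a well-ordering $\lhd$ of $H(\Theta)$. Let $\frA=(H(\Theta),\in,\lhd,\nu)$, and let $\Sk(A)$ be the Skolem hull of $A$ in $\frA$. For $\ka_n\le\eta<\ka_{n+1}$, let $e_\eta:\ka_n\to\eta$ be the $\lhd$-least bijection.

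We call $y\subseteq\mu$ \emph{full} if $\nu\subseteq y$, $\Sk(y)\cap\mu=y$, and $\sup s\in y$ for every countable $s\subseteq y$ which is bounded in $\mu$. Let $Z$ be the set of all full sets. We have $\mu\in Z$, and $Z$ is closed under intersections. So each $A\subseteq\mu$ has a least full superset $\gen{A}$. Note that
\[
\gen{A}=\bigcup\{\gen{s}\mid s\subseteq A\text{ is countable}\},
\]
and that $|\gen{s}|=\nu$ for countable $s$. For $y\in Z$ let
\[
\chi_y(n)=\sup(y\cap\ka_n),\qquad y(k)=\gen{y\cup\ka_k}.
\]
Every full $y$ contains each $\ka_n$ as an element, and satisfies
\begin{equation}\label{index}
y\cap\eta=e_\eta[y\cap\ka_n]\qquad(\eta\in y,\ \ka_n\le\eta<\ka_{n+1}).
\end{equation}

The first lemma collects standard facts on characteristic functions (compare \cite{Baum,AM}).

\begin{lemma}\label{basic}
Let $y,z\in Z$.
\begin{enumerate}
\item Let $\nu\subseteq M\prec\frA$. Then $M\cap\mu$ is full if and only if $\sup(M\cap\ka_n)$ has uncountable cofinality for all $n\ge1$. In that case $\sup s\in M$ whenever $\beta\in M\cap\la$ and $s\subseteq M\cap\beta$ is countable.
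\item If $y\cap\ka_k=z\cap\ka_k$ and $\chi_y(i)=\chi_z(i)$ for $k<i\le n$, then $y\cap\ka_n=z\cap\ka_n$.
\item $\chi_{y(k)}(n)=\chi_y(n)$ for $n>k$. Moreover $y(k)\cap\ka_n$ depends only on $k$ and $y\cap\ka_n$.
\item If $\chi_y(n)=\ka_n$, then $\ka_n\subseteq y$.
\item Every countable $s\subseteq y$ which is bounded in $\mu$ belongs to $\Sk(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $M\cap\ka_n$ has no largest element, so its supremum has uncountable cofinality if $M\cap\mu$ is full and $n\ge1$. Conversely, assume the condition on cofinalities. It suffices to prove the last assertion. Suppose $\zeta=\sup s\notin M$, and let $\eta\le\beta$ be the least ordinal of $M$ above $\zeta$. Then $\cf(\zeta)=\om$ and $\sup(M\cap\eta)=\zeta<\eta$. Since $\nu\subseteq M$, it follows that $\cf(\eta)=\ka_n$ for some $n\ge1$. An increasing cofinal map $\ka_n\to\eta$ in $M$ sends $M\cap\ka_n$ cofinally into $M\cap\eta$. Hence $\cf(\zeta)>\om$, a contradiction.

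(2) Suppose $k<i\le n$ and $y\cap\ka_{i-1}=z\cap\ka_{i-1}$. The sets $y\cap\ka_i$ and $z\cap\ka_i$ are closed under countable suprema and cofinal in the same ordinal of uncountable cofinality. So their intersection is cofinal in it too, and they are equal by \eqref{index}.

(3) Let $M=\Sk(y\cup\ka_k)$ and $n>k$. Each element of $M\cap\ka_n$ is in the range of a function $\ka_k\to\ka_n$ from $\Sk(y)$, and the supremum of that range is in $y\cap\ka_n$. Thus $\sup(M\cap\ka_n)=\chi_y(n)$. By (1), $M\cap\mu$ is full, so it equals $y(k)$. The second assertion follows from (2).

(4) We use induction, the case $n=0$ being trivial. If $\chi_y(n+1)=\ka_{n+1}$, pick $\eta\in y\cap[\ka_n,\ka_{n+1})$ with $|y\cap\eta|=\ka_n$. By \eqref{index}, $\chi_y(n)=\ka_n$, so $\ka_n\subseteq y$. Now apply (2) to $y$ and $\mu$.

(5) For $s\subseteq\nu$ this holds because $\nu^\om=\nu$. For $s\subseteq\ka_{n+1}$, take $\eta\in y\cap[\ka_n,\ka_{n+1})$ above $s$, and apply the induction hypothesis to $e_\eta^{-1}[s]$.
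\end{proof}

A \emph{$\sigma$-filter} is a proper filter closed under countable intersections. A set is \emph{positive} for a filter if its complement is not in the filter. An \emph{extension} of a $\sigma$-filter always means a $\sigma$-filter containing it. A family of positive sets can be added to a $\sigma$-filter, giving an extension, provided each countable intersection of its members contains a member.

For a $\sigma$-filter $\calF$ on $Z$ let
\[
r(\calF)=\{\xi<\mu\mid\{y\in Z\mid\xi\in y\}\in\calF\}.
\]
This set is full, by countable completeness. We say that $\calF$ \emph{omits} $\xi$ if $\{y\mid\xi\notin y\}\in\calF$, and that $\calF$ \emph{decides} $\xi$ if it omits $\xi$ or $\xi\in r(\calF)$.

\begin{lemma}\label{decide}
For each $n<\om$, every $\sigma$-filter on $Z$ has an extension which decides all $\xi<\ka_n$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Suppose $\calF$ decides all $\xi<\ka_n$. Let $\gamma\le\ka_{n+1}$ be least such that some extension $\calG$ of $\calF$ omits every $\xi\in[\gamma,\ka_{n+1})$, and fix such a $\calG$. We have $\gamma>\ka_n$, since $\ka_n$ belongs to every full set.

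For each $\beta<\gamma$ there is a countable $s_\beta\subseteq[\beta,\gamma)$ with $\{y\mid y\cap s_\beta\ne\emptyset\}\in\calG$. Otherwise we could add to $\calG$ all the sets $\{y\mid y\cap s=\emptyset\}$ with $s\subseteq[\beta,\gamma)$ countable, against the minimality of $\gamma$.

If $\gamma$ were a successor or had countable cofinality, then $\gamma<\ka_{n+1}$, and the sets $s_\beta$ would give $\gamma\in r(\calG)$. But $\calG$ omits $\gamma$. So $\cf(\gamma)>\om$. Given $\beta_0<\gamma$, let $\beta_{i+1}=\sup s_{\beta_i}+1$. Then $\sup_i\beta_i\in r(\calG)\cap\gamma$. Thus $r(\calG)\cap\gamma$ is cofinal in $\gamma$.

Finally, for $\xi<\gamma$ take $\eta\in r(\calG)\cap[\ka_n,\gamma)$ above $\xi$. The filter $\calG$ decides $e_\eta^{-1}(\xi)$, so by \eqref{index} it decides $\xi$.
\end{proof}

For $a\subseteq\mu$ let $V_a=\{y\in Z\mid a\subseteq y\}$. Given a family $\calA$ of countable subsets of $\mu$, let $Z_\calA$ be $Z$ with the topology generated by the sets $V_a$ and $Z\setminus V_a$, where $a\in\calA$ or $a$ is a singleton. It is a zero-dimensional Hausdorff space. A filter converges to $z$ in $Z_\calA$ if and only if it contains $V_a$ for every such $a\subseteq z$, and contains $Z\setminus V_{\{\xi\}}$ for every $\xi\in\mu\setminus z$. We call $\calA$ \emph{cofinal} if every countable subset of $\mu$ is contained in a member of $\calA$.

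\begin{prop}\label{prop1}
Suppose $\calA$ is cofinal and $Z_\calA$ is Lindel\"of. Then the subspace $X=Z_\calA\setminus\{\mu\}$ is normal and linearly Lindel\"of, but not Lindel\"of.
\end{prop}

\begin{proof}
For $\xi<\mu$ let $O_\xi=Z\setminus V_{\{\xi\}}$. These sets are clopen and Lindel\"of, and their union is $X$. If $s\subseteq\mu$ is countable, then $\gen{s}\in X$ lies in no $O_\xi$ with $\xi\in s$. Hence $X$ is not Lindel\"of.

Let $X_k=\{y\in Z\mid\ka_{k+1}\not\subseteq y\}$. These sets increase with $k$ and have union $X$. By Lemma \ref{basic}(4), $\chi_y(n)<\ka_n$ whenever $y\in X_k$ and $n>k$.

To see that $X$ is linearly Lindel\"of, let $E\subseteq X$ have regular uncountable cardinality $\ka$. It is enough to find $\xi$ with $|E\cap O_\xi|=\ka$. If $\ka>\mu$, this is immediate. If $\ka<\mu$, choose $k$ with $|E\cap X_k|=\ka$, and $n>k$ with $\ka_n>\ka$. Then any $\xi<\ka_n$ above all $\chi_y(n)$, $y\in E\cap X_k$, will do.

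It remains to prove normality. Since $Z_\calA$ is normal, it suffices to show that disjoint closed subsets of $X$ have disjoint closures in $Z_\calA$. So let $A$ and $B$ be closed in $X$, both with $\mu$ in their closure. We find a point of $A\cap B$.

As $\calA$ is cofinal, every countable subset of $\mu$ is contained in a member of $A$. There is $k$ such that the same holds for $A\cap X_k$. Otherwise, choose a counterexample for each $k$; their union would be contained in no member of $A$. Fix $k$ which works for both $A$ and $B$. Take $M\prec\frA$ of size $\ka_k$, closed under countable sequences, with $\ka_k\subseteq M$ and $A,B\in M$. Then $z=M\cap\mu\in X$.

By elementarity, the sets
\[
\{y\in A\cap X_k\cap M\mid s\subseteq y\}\qquad(s\subseteq z\text{ countable})
\]
are nonempty, so they generate a $\sigma$-filter $\calF$ on $Z$. Let $\calG$ be any extension of $\calF$. Then $z\subseteq r(\calG)$. For $n>k$, each element of $r(\calG)\cap\ka_n$ belongs to some $y\in X_k\cap M$, and so it is below $\chi_y(n)\in M\cap\ka_n$. Therefore $\chi_{r(\calG)}(n)=\chi_z(n)$ for all $n>k$, and $r(\calG)=z$ by Lemma \ref{basic}(2).

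Since $\calG$ was arbitrary, $\calF$ omits every $\xi\in\mu\setminus z$. Also $V_s\in\calF$ for every countable $s\subseteq z$. Thus $\calF$ converges to $z$. As $A\in\calF$, we get $z\in A$. The same argument gives $z\in B$.
\end{proof}

\section{Making the space Lindel\"of}

\begin{prop}\label{prop2}
Suppose $\mu$ is a strong limit and $\mu^\om=\la$. Then there is a cofinal family $\calA$ of countable subsets of $\mu$ such that $Z_\calA$ is Lindel\"of.
\end{prop}

This section is devoted to the proof. We begin by choosing the family.

\begin{claim}\label{coding}
There are countable sets $a_\alpha\subseteq\mu$ for $\alpha<\la$ such that:
\begin{enumerate}[\rm(a)]
\item $\{a_\alpha\mid\alpha<\la\}$ is cofinal.
\item If $\alpha\le\beta$, then $a_\alpha\subseteq\gen{a_\beta}(n)$ for some $n<\om$.
\item If $y\in Z$ and $a_\beta\subseteq y$, then $\{\alpha\le\beta\mid a_\alpha\subseteq y\}$ is closed under countable suprema.
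\end{enumerate}
\end{claim}

\begin{proof}
Let $H$ be the set of all $w$ such that, for some $n,l<\om$, $w$ is a subset of the Cartesian power $(\ka_n)^l$. Since $\mu$ is a strong limit, $|H|=\mu$. Let $\#:H\to\mu$ be the $\lhd$-least bijection. For $y\in Z$ and $w\in H$, we have $\#w\in y$ if and only if $w\in\Sk(y)$. List the countable subsets of $\mu$ as $\{d_\beta\mid\beta<\la\}$.

Suppose that pairwise distinct sets $a_\alpha$ have been chosen for $\alpha<\beta$. Write $\beta=\bigcup_nB_n$ with $|B_n|\le\ka_n$, and let
\[
A_n=\bigcup_{\alpha\in B_n}a_\alpha,\qquad c=\{\#(A_n\cap\ka_m)\mid n,m<\om\}.
\]
Each $A_n\cap\ka_m$ is an element of $\Sk(c)$ of size at most $\ka_n$. Hence $A_n\subseteq\gen{c}(n)$.

We next find, for each $\alpha<\beta$, an ordinal $\iota(\alpha)<\mu$ with
\begin{equation}\label{iota}
\gen{c\cup a_\alpha}=\gen{c\cup\{\iota(\alpha)\}}.
\end{equation}
Let $\alpha\in B_n$, $u=\gen{c\cup a_\alpha}$ and $u'=\gen{c\cup(u\cap\ka_n)}$. Then $\gen{c}\subseteq u'\subseteq u\subseteq\gen{c}(n)$ and $u'\cap\ka_n=u\cap\ka_n$. So $u'=u$ by Lemma \ref{basic}(2) and (3). Thus there is a countable $s\subseteq u\cap\ka_n$ with $a_\alpha\subseteq\gen{c\cup s}$. By Lemma \ref{basic}(5), $\#s\in u$, and $\iota(\alpha)=\#s$ satisfies \eqref{iota}.

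If $\iota(\alpha)=\xi$, then $a_\alpha$ is a countable subset of $\gen{c\cup\{\xi\}}$. Since the $a_\alpha$ are distinct, every fiber of $\iota:\beta\to\mu$ has size at most $\nu^\om=\nu$.

For each Skolem term $\tau(v,v_1,\dots,v_l)$ of $\frA$ and each $n<\om$, let
\[
w_{\tau,n}=\{(\xi_1,\dots,\xi_l,\xi)\in(\ka_n)^{l+1}\mid\tau(\iota,\xi_1,\dots,\xi_l)=\xi\}.
\]
Choose $\zeta_n\in\mu\setminus A_n$, and define
\[
a_\beta=d_\beta\cup c\cup\{\zeta_n\mid n<\om\}\cup\{\#w_{\tau,n}\mid\tau\text{ a Skolem term},\ n<\om\}.
\]
This set is countable and differs from all earlier ones. Properties (a) and (b) are clear.

For (c), let $a_\beta\subseteq y\in Z$ and $M=\Sk(y\cup\{\iota\})$. All the sets $w_{\tau,n}$ belong to $\Sk(y)$, so $M\cap\mu=y$. Also $\beta=\mathrm{dom}(\iota)\in M$. For $\alpha<\beta$ we have
\[
a_\alpha\subseteq y\iff\iota(\alpha)\in y\iff\alpha\in M.
\]
The first equivalence follows from \eqref{iota}. The second holds because $\nu\subseteq M$ and the fibers of $\iota$ have size at most $\nu$. So the set in (c) is $M\cap(\beta+1)$, and Lemma \ref{basic}(1) applies.
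\end{proof}

Let $\calA=\{a_\alpha\mid\alpha<\la\}$. For $\delta\le\la$ of uncountable cofinality, we say that $u\in Z$ is \emph{$\delta$-cofinal} if $a_\gamma\subseteq u$ for cofinally many $\gamma<\delta$.

\begin{claim}\label{least}
For each such $\delta$ there is a least $\delta$-cofinal set $m_\delta\in Z$.
\end{claim}

\begin{proof}
The set $\mu$ is $\delta$-cofinal. If $u$ is $\delta$-cofinal, then $\{\gamma<\delta\mid a_\gamma\subseteq u\}$ is closed under countable suprema by (c). Hence a countable intersection of $\delta$-cofinal sets is $\delta$-cofinal. For each $n$ choose a $\delta$-cofinal $u_n$ with $\chi_{u_n}(n)$ as small as possible, and let $m_\delta=\bigcap_nu_n$. If $u$ is $\delta$-cofinal, then so is $u\cap m_\delta$, and thus $\chi_{u\cap m_\delta}=\chi_{m_\delta}$. By Lemma \ref{basic}(2), $u\cap m_\delta=m_\delta$.
\end{proof}

If an open cover has no countable subcover, then the complements of its members generate a $\sigma$-filter which is contained in no convergent proper filter. So we fix a $\sigma$-filter $\calF$ on $Z$, and look for a convergent proper filter containing it.

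Let $z=y\cap\ka_n$ for some $y\in Z$. The number $n$ is determined by $z$, and we call it the \emph{level} of $z$. Let $\calF[z]$ be the filter generated by $\calF$ and the sets
\[
\{y'\in Z\mid y'\cap s=z\cap s\}\qquad(s\subseteq\ka_n\text{ countable}).
\]
Let $T$ be the set of those $z$ for which $\calF[z]$ is proper. It is a tree under end-extension, with root $\nu$. For $z\in T$ of level $n$, $\calF[z]$ is a $\sigma$-filter which decides all $\xi<\ka_n$, and $r(\calF[z])\cap\ka_n=z$. Conversely, if an extension $\calG$ of $\calF$ decides all $\xi<\ka_n$, then $r(\calG)\cap\ka_n\in T$. So by Lemma \ref{decide}, every node of $T$ has a successor.

If $(z_n)_{n<\om}$ is a branch of $T$, then the filters $\calF[z_n]$ increase, and $\bigcup_nz_n=\bigcup_nr(\calF[z_n])$. This union is closed under the Skolem functions, and its intersection with $\ka_n$ is $z_n$. Hence it is full. We may therefore identify the set of branches with
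\[
C=\{b\in Z\mid b\cap\ka_n\in T\text{ for all }n<\om\}.
\]
For $z\in T$ let $C_z$ be the set of branches through $z$. We give $C$ the topology with base $\{C_z\mid z\in T\}$, rather than the topology inherited from $Z_\calA$.

\begin{claim}\label{forced}
If $z\in T$, $a\subseteq\mu$ is countable and $C_z\subseteq V_a$, then $V_a\in\calF[z]$.
\end{claim}

\begin{proof}
Otherwise some $\xi\in a$ is not in $r(\calF[z])$, and some extension of $\calF[z]$ omits $\xi$. Extending further by Lemma \ref{decide}, we get a node above $z$, of a level $n$ with $\xi<\ka_n$, which does not contain $\xi$. A branch through this node is in $C_z\setminus V_a$.
\end{proof}

\begin{claim}\label{generic}
There is $b\in C$ such that, whenever $\alpha<\la$ and $a_\alpha\subseteq b$, some node $z$ of $b$ satisfies $C_z\subseteq V_{a_\alpha}$.
\end{claim}

\begin{proof}
For $\delta\le\la$ of uncountable cofinality, $k,j<\om$ and $A\subseteq\mu$, let
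\[
W(\delta,k,j,A)=\{b\in C\mid A\subseteq(b\cap m_\delta(k))(j)\}.
\]
These sets are closed in $C$, by the second assertion of Lemma \ref{basic}(3). The sets $V_a\cap C$ are closed as well.

Take a countable $N\prec\frA$ which contains $Z$, $\calF$ and $(a_\alpha)_{\alpha<\la}$. Then $T,C,\la\in N$. Let $P\subseteq C$ be the set of branches of the countable tree $T\cap N$. It is a nonempty Polish space, and $C\cap N\subseteq P$. For $\delta\in N$ with $\delta\le\la$ and $\cf(\delta)>\om$, let $\delta^-=\sup(N\cap\delta)$. Consider the following countably many closed sets:
\begin{itemize}
\item $V_{a_\alpha}\cap C$, for $\alpha\in N\cap\la$;
\item $W(\delta,k,j,m_\delta)$ and $W(\delta,k,j,a_{\delta^-})$, for $\delta\in N$ as above and $k,j<\om$.
\end{itemize}
By the Baire category theorem, choose $b\in P$ which is not on the boundary of $F\cap P$ in $P$ for any $F$ on this list. So if $F$ is on the list and $b\in F$, then $C_z\cap P\subseteq F$ for some node $z$ of $b$. If moreover $F\in N$, then elementarity gives $C_z\subseteq F$, because $z\in N$ and $C_z\cap N\subseteq F$.

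Suppose $a_\alpha\subseteq b$. If $\alpha\in N$, we are done by the last observation. Otherwise let $\delta\le\la$ be the least ordinal of $N$ above $\alpha$. Then $\cf(\delta)>\om$ and $\delta^-\le\alpha<\delta$. Write $m=m_\delta$.

Since $m$ is $\delta$-cofinal, (b) gives $k$ with $a_\alpha\subseteq m(k)$. Thus $\gen{a_\alpha}\subseteq b\cap m(k)$. By (b) again, there is $j$ with $a_{\delta^-}\subseteq\gen{a_\alpha}(j)$. Hence $b\in W(\delta,k,j,a_{\delta^-})$, and we can fix a node $z$ of $b$ with
\[
C_z\cap P\subseteq W(\delta,k,j,a_{\delta^-}).
\]

We show that
\begin{equation}\label{cone}
C_z\subseteq\bigcup_{i<\om}W(\delta,k,i,m).
\end{equation}
Both sides belong to $N$, so it is enough to consider $b'\in C_z\cap N$. Let $u=b'\cap m(k)$. Then $u\in N$ and $a_{\delta^-}\subseteq u(j)$. By (b), for each $\gamma\in N\cap\delta$ there is $i$ with $a_\gamma\subseteq u(i)$. By elementarity this holds for every $\gamma<\delta$. As $\cf(\delta)>\om$, some $u(i)$ is $\delta$-cofinal, and then $m\subseteq u(i)$ by Claim \ref{least}. This proves \eqref{cone}.

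In particular $b\in W(\delta,k,i,m)$ for some $i$, and we may take $i\ge k$. This set is on our list and belongs to $N$. So there is a node $z'$ of $b$, of level at least $i$, with $C_{z'}\subseteq W(\delta,k,i,m)$. Let $b'\in C_{z'}$ and $u=b'\cap m(k)$. For $n>i$, Lemma \ref{basic}(3) gives
\[
\chi_m(n)\le\chi_{u(i)}(n)=\chi_u(n)\le\chi_{m(k)}(n)=\chi_m(n).
\]
Furthermore $u\cap\ka_i=z'\cap m(k)\cap\ka_i$. By Lemma \ref{basic}(2), the set $u$ is the same for all $b'\in C_{z'}$. Thus $a_\alpha\subseteq b\cap m(k)=b'\cap m(k)$ for every such $b'$, that is, $C_{z'}\subseteq V_{a_\alpha}$.
\end{proof}

Let $b$ be as in Claim \ref{generic}. The increasing union $\bigcup_n\calF[b\cap\ka_n]$ is a proper filter containing $\calF$. It contains $V_{\{\xi\}}$ for $\xi\in b$, and $Z\setminus V_{\{\xi\}}$ for $\xi\in\mu\setminus b$. By Claims \ref{forced} and \ref{generic}, it contains $V_{a_\alpha}$ whenever $a_\alpha\subseteq b$. So it converges to $b$ in $Z_\calA$, and Proposition \ref{prop2} is proved.

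\begin{remark}
The hypotheses of Proposition \ref{prop2} were used only in Claim \ref{coding}. The essential use of the strong limit assumption is the coding of the sets $w_{\tau,n}$ by ordinals below $\mu$, which gives (c). We do not know whether sets with (a)--(c) can be obtained from $\mu^\om=\mu^+$ alone. If they can, then Question \ref{q} has a positive answer in ZFC.
\end{remark}

\section{Using a scale when $\mu^\om$ is large}

For ordinal-valued functions on $\om$, the symbols $<$ and $\le$ denote pointwise comparison, and $<^*$, $\le^*$, $=^*$ allow finitely many exceptions. A \emph{scale} in a product of cardinals is a $<^*$-increasing cofinal sequence. A function $h$ with nonzero values is an \emph{exact upper bound} of $(f_\alpha)_{\alpha<\delta}$ if $f_\alpha<^*h$ for all $\alpha<\delta$, and every $g<h$ satisfies $g<^*f_\alpha$ for some $\alpha<\delta$. Such an $h$ is $\le^*$ every upper bound, so it is unique up to $=^*$.

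The next proposition is the construction of Eisworth and Kojman \cite{EK}, carried out at $\mu$ in place of $\aleph_\om$. We include a proof because their result is stated only for $\aleph_\om$.

\begin{prop}\label{prop3}
Let $(\la_n)_{n<\om}$ be a subsequence of $(\ka_n)_{n\ge1}$, and let $(f_\alpha)_{\alpha<\la}$ be a scale in $\prod_n\la_n$. Suppose that for every $\delta<\la$ of uncountable cofinality, $(f_\alpha)_{\alpha<\delta}$ has an exact upper bound $h_\delta\in\prod_n\la_n$ all of whose values have uncountable cofinality. Then there is a zero-dimensional Hausdorff space which is normal and linearly Lindel\"of, but not Lindel\"of.
\end{prop}

We first derive Theorem \ref{main} from Propositions \ref{prop1}, \ref{prop2} and \ref{prop3}. Let $\mu=\nu^{+\om}$ be a strong limit. Replacing $\nu$ by $2^\nu$ does not change $\mu$, so we may assume $\nu^\om=\nu$. If $\mu^\om=\mu^+$, apply Propositions \ref{prop1} and \ref{prop2}. If $\mu^\om>\mu^+$, we use two theorems of Shelah \cite{Shelah}.
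\begin{enumerate}
\item If $\mu=\nu^{+\om}$ is a strong limit, then $\pp(\mu)=\mu^\om$ (see also \cite{AM}).
\item If $\cf(\mu)=\om<\mu$ and $\pp(\mu)>\mu^+$, then some increasing $\om$-sequence of regular cardinals cofinal in $\mu$ carries a good scale of length $\mu^+$. Here this means that, for each $\delta<\mu^+$ of uncountable cofinality, the first $\delta$ terms have an exact upper bound $h$ with $\cf(h(n))=\cf(\delta)$ for almost all $n$ (see also \cite{Cummings,Eis}).
\end{enumerate}
After discarding finitely many coordinates and changing finitely many values of each exact upper bound, we can apply Proposition \ref{prop3}.

We turn to the proof of the proposition. Put $h_\la(n)=\la_n$. Let $Y$ be the set of all $x\in\prod_n(\la_n+1)$ such that every $x(n)$ has uncountable cofinality and $x=^*h_\delta$ for some $\delta\le\la$ of uncountable cofinality. This $\delta$ is unique, since $h_\delta\le^*f_\delta<^*h_{\delta'}$ for $\delta<\delta'$. We call it the \emph{rank} of $x$. Let $Y_\beta$ be the set of points of rank at most $\beta$, and let $X=\bigcup_{\beta<\la}Y_\beta$. Then $|Y_\beta|\le\mu$ for $\beta<\la$, and $|X|=\la$.

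Give $Y$ the topology generated by the sets $\{x\mid x(n)\le\xi\}$ for $\xi<\la_n$, and $\{x\mid g<x\}$ for $g\in\prod_n\la_n$. These sets are clopen and separate points. The sets of the first kind cover $X$. No countably many of them do, because every $g\in\prod_n\la_n$ is pointwise below a point of $X$. So $X$ is not Lindel\"of.

\begin{claim}\label{lind}
$Y_\beta$ is Lindel\"of for every $\beta\le\la$.
\end{claim}

\begin{proof}
We extend a given $\sigma$-filter on $Y_\beta$ to a convergent one. Let $\delta\le\beta$ be least such that $Y_\delta$ is positive, and add $Y_\delta$ to the filter. Then $\cf(\delta)>\om$, since otherwise $Y_\delta$ would be a countable union of sets $Y_\alpha$ with $\alpha<\delta$. For each $g<h_\delta$ the filter contains $\{x\mid g<^*x\le^*h_\delta\}$. Hence there is $k$ such that
\[
\{x\mid g(n)<x(n)\le h_\delta(n)\text{ for all }n\ge k\}
\]
is positive. Countably many functions below $h_\delta$ have their supremum below $h_\delta$, so one $k$ works for all $g$. Add all these sets for this $k$.

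Next, for each $n<k$ in turn, let $p(n)\le\la_n$ be least such that $\{x\mid x(n)\le p(n)\}$ is positive, and add this set. The filter then contains $\{x\mid\xi<x(n)\le p(n)\}$ for all $\xi<p(n)$. It follows that $\cf(p(n))>\om$, as otherwise it would contain the empty set $\{x\mid x(n)=p(n)\}$. Put $p(n)=h_\delta(n)$ for $n\ge k$. The final filter converges to $p\in Y_\beta$.
\end{proof}

\begin{claim}
$X$ is normal.
\end{claim}

\begin{proof}
The space $Y=Y_\la$ is normal by Claim \ref{lind}. So it suffices to show that closed subsets $A,B$ of $X$ meet whenever they have a common limit point $p\in Y\setminus X$.

For $g<p$, the set $\{x\mid g<x\le p\}$ is a neighborhood of $p$. The functions below $p$ are countably directed. So, as in Proposition \ref{prop1}, there is $k$ such that $p(n)=\la_n$ for $n>k$, and such that for every $g<p$ each of $A$ and $B$ has a point $x$ with $g<x\le p$ and $x(n)<\la_n$ for all $n>k$.

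Take $M\prec\frA$ of size $\la_k$, closed under countable sequences, such that $\la_k\subseteq M$ and $M$ contains $A$, $B$, $p$ and the scale. Let $q(n)=p(n)$ for $n\le k$, and $q(n)=\sup(M\cap\la_n)$ for $n>k$. For every $g<q$ there is $g'\in M$ with $g\le g'<p$. Therefore $q$ is an exact upper bound of the scale below $\sup(M\cap\la)$. This ordinal and all values of $q$ have uncountable cofinality, so $q\in X$.

By elementarity, each such $g'$ has a witness $x\in A\cap M$, and then $g<x\le q$. Hence $q\in A$, and likewise $q\in B$.
\end{proof}

\begin{claim}
$X$ is linearly Lindel\"of.
\end{claim}

\begin{proof}
A subset of $X$ of size less than $\la$ lies in some $Y_\beta$ with $\beta<\la$, which is Lindel\"of. Suppose that $E\subseteq X$ has size $\la$ and no complete accumulation point in $X$.

Let $S$ be the set of all $s\in\bigcup_{l<\om}\prod_{n<l}(\la_n+1)$ for which there is $g_s\in\prod_n\la_n$ such that
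\[
U_s=\{x\in X\mid s\subseteq x,\ g_s(n)<x(n)\text{ for all }n\ge|s|\}
\]
contains at most $\mu$ points of $E$. Fix one such $g_s$ for each $s\in S$. By our assumption, each $x\in X$ has $x\restriction l\in S$ for all large $l$.

Let $g(n)=\sup\{g_s(n)\mid s\in S,\ |s|\le n\}$. Fewer than $\la_n$ sequences are involved, so $g(n)<\la_n$. Choose $\beta<\la$ with $g<^*f_\beta$. If $x\in X\setminus Y_\beta$, then $g<^*x$, and so $x\in U_{x\restriction l}$ for all large $l$. Thus $E\subseteq Y_\beta\cup\bigcup_{s\in S}U_s$. Since $|S|\le\mu$, this gives $|E|\le\mu$, a contradiction.
\end{proof}

This completes the proof of Proposition \ref{prop3}, and of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AM} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{Baum} J.~E.~Baumgartner, \emph{On the size of closed unbounded sets}, Ann. Pure Appl. Logic 54 (1991), 195--227.

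\bibitem{Cummings} J.~Cummings, \emph{Squares, scales and lines}, arXiv:2509.16755.

\bibitem{Eis} T.~Eisworth, \emph{Successors of singular cardinals}, in: Handbook of Set Theory, Springer, 2010, 1229--1350.

\bibitem{EK} T.~Eisworth and M.~Kojman, \emph{A normal linearly Lindel\"of space that is not Lindel\"of}, arXiv:2612.23229.

\bibitem{FMR} G.~Fernandes, R.~M.~Mezabarba and V.~de~O.~Rodrigues, \emph{A discretely Lindel\"of space which is not Lindel\"of}, arXiv:2612.22947.

\bibitem{FM} M.~Foreman and M.~Magidor, \emph{A very weak square principle}, J. Symbolic Logic 62 (1997), 175--196.

\bibitem{KL} M.~Kojman and V.~Lubitch, \emph{Sequentially linearly Lindel\"of spaces}, Topology Appl. 128 (2003), 135--144.

\bibitem{KS} M.~Kojman and S.~Shelah, \emph{A ZFC Dowker space in $\aleph_{\om+1}$: an application of pcf theory to topology}, Proc. Amer. Math. Soc. 126 (1998), 2459--2465.

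\bibitem{Kunen} K.~Kunen, \emph{Locally compact linearly Lindel\"of spaces}, Comment. Math. Univ. Carolin. 43 (2002), 155--158.

\bibitem{LMS} J.-P.~Levinski, M.~Magidor and S.~Shelah, \emph{Chang's conjecture for $\aleph_\om$}, Israel J. Math. 69 (1990), 161--172.

\bibitem{Mis} A.~S.~Mi\v{s}\v{c}enko, \emph{On finally compact spaces}, Dokl. Akad. Nauk SSSR 145 (1962), 1224--1227.

\bibitem{Rudin1} M.~E.~Rudin, \emph{A normal space $X$ for which $X\times I$ is not normal}, Fund. Math. 73 (1971), 179--186.

\bibitem{Rudin2} M.~E.~Rudin, \emph{The linearly Lindel\"of problem}, in: New Classic Problems, Topology Proc. 15 (1990), 214--215.

\bibitem{Shelah} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Clarendon Press, Oxford, 1994.

\end{thebibliography}

\end{document}
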